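\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Lie}{\mathfrak}
\newcommand{\poly}{\mathcal{P}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{standing}[thm]{Standing assumptions}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A short proof of non-semisimple cocycle superrigidity]
{A short proof of cocycle superrigidity \\ for non-semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a connected Lie group~$G$ act on a probability space, preserving the
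measure, and suppose the noncompact part~$L$ of a Levi subgroup is
ergodic. Consider a linear cocycle that agrees on~$L$ with a
homomorphism, up to an error in a compact group. D.~Witte proved, under
suitable hypotheses on the target, that such a cocycle is cohomologous to
a homomorphism of~$G$. We give a short proof of his theorem. Once the
compact group has been made as small as possible, Poincar\'e recurrence
and the Mautner phenomenon show that the cocycle is a homomorphism,
modulo that group, on the centralizer of a unipotent subgroup of~$L$.
This centralizer and~$L$ together generate~$G$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\begin{defn}[{\cite[\S4.2]{ZimmerBook}}]
Let $G$ and~$H$ be Lie groups, and let $X$ be a Borel $G$-space (a
standard Borel space with a Borel right action of~$G$) that carries an
invariant probability measure. A \emph{Borel cocycle} is a Borel map
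$\alpha \colon X \times G \to H$ that satisfies
$$ \alpha(x,g_1g_2) = \alpha(x,g_1)\,\alpha(xg_1,g_2)
   \qquad \text{for a.e.~$x \in X$,} $$
whenever $g_1,g_2 \in G$. Each Borel map $\phi \colon X \to H$ yields
another cocycle
$$ \alpha^\phi(x,g) = \phi(x)^{-1}\,\alpha(x,g)\,\phi(xg). $$
We identify two cocycles if, for each~$g$, they agree for a.e.~$x$. The
cocycles of the form~$\alpha^\phi$ are said to be \emph{cohomologous}
to~$\alpha$.
\end{defn}

\begin{defn}[{\cite[Defn.~1.2]{Witte}}] \label{dense-def}
For $H \subset \GL_n(\real)$, a cocycle $\alpha \colon X \times G \to H$
is \emph{Zariski dense} if, whenever $\beta \colon X \times G \to H$ is
cohomologous to~$\alpha$, the Zariski closure of the range of~$\beta$
contains~$H$.
\end{defn}

For semisimple groups of higher rank, R.~J.~Zimmer's superrigidity
theorem \cite[Thm.~5.2.5]{ZimmerBook} puts many cocycles in the form of a
homomorphism times a compact error. D.~Witte showed that this information
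about a Levi subgroup is enough to determine the cocycle on the whole
group.

\begin{thm}[{Witte \cite[Thm.~1.4]{Witte}}] \label{witte}
Suppose that
\begin{itemize}
\item $L$ is the subgroup of a connected Lie group~$G$ generated by the
noncompact simple factors of a semisimple Levi subgroup;
\item $G$ preserves a probability measure on the Borel $G$-space~$X$, and
$L$ acts ergodically;
\item the connected Lie subgroup $H \subset \GL_n(\real)$ has finite
index in its Zariski closure, and its only compact normal subgroup
is~$\{e\}$;
\item the Borel cocycle $\alpha \colon X \times G \to H$ is Zariski
dense;
\item the image of the continuous homomorphism $\sigma \colon L \to H$ is
centralized by a compact subgroup $K \subset H$, with
$H = (\Rad H)\,\sigma(L)\,K$; and
\item $\alpha(\cdot,l) \in \sigma(l)K$ a.e., for each $l \in L$.
\end{itemize}
Then there is a continuous homomorphism $\rho \colon G \to H$ with
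$\rho|_L = \sigma$, such that $\alpha$ is cohomologous to the cocycle
$(x,g) \mapsto \rho(g)$.
\end{thm}

The purpose of this note is to give a short proof. The argument makes no
use of the structure of~$H$, so it is natural to state it for cocycles
into $\GL_n(\real)$.

\begin{thm} \label{general}
Let $G$, $L$ and~$X$ be as in Thm.~\ref{witte}, and suppose that
\begin{itemize}
\item $\alpha \colon X \times G \to \GL_n(\real)$ is a Borel cocycle;
\item the image of the continuous homomorphism
$\sigma \colon L \to \GL_n(\real)$ is centralized by a compact subgroup
$K \subset \GL_n(\real)$; and
\item $\alpha(\cdot,l) \in \sigma(l)K$ a.e., for each $l \in L$.
\end{itemize}
Then there exist
\begin{itemize}
\item a Borel map $\phi \colon X \to K$;
\item a closed subgroup~$C$ of~$K$, whose normalizer in $\GL_n(\real)$ we
call~$N$; and
\item a continuous homomorphism $\rho \colon G \to N/C$, with
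$\rho(l) = \sigma(l)C$ for $l \in L$;
\end{itemize}
such that $\alpha^\phi(\cdot,g)$ lies a.e.\ in the coset~$\rho(g)$, for
each $g \in G$.
\end{thm}

In the situation of Thm.~\ref{witte}, Zariski density makes $C$ normal
in~$H$, hence trivial. The hypothesis $H = (\Rad H)\,\sigma(L)\,K$ is not
needed.

\begin{rem}
The proof in~\cite{Witte} factors $\alpha$ into a semisimple, a solvable
and a compact part. It treats the first with a boundary map, and the
other two by nested inductions over the radical of~$G$ and its weight
spaces. The cocycle is changed repeatedly, and the changes that come from
two opposite unipotent subgroups have to be reconciled. A further
argument covers compact factors and non-nilpotent radicals.

Here the cocycle is changed only once, at the start, so that the compact
error on~$L$ defines an ergodic extension of~$X$. After this, a single
computation (Prop.~\ref{key}) handles every element that centralizes a
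fixed unipotent subgroup, with no further change of cocycle. There is
therefore nothing to reconcile, and the rest of~$G$ is reached by
multiplying. Apart from textbook facts, the only result we use without
proof is the Mautner phenomenon for semisimple groups, which is also used
in~\cite{Witte}.
\end{rem}

The closest earlier work is Witte's own proof, the only one we know of.
In particular, the idea of applying Borel density and Moore's theorem to
$\alpha(\cdot,z)$, for $z$ commuting with an element of~$L$, is in
\cite[Lem.~3.9 and Cor.~3.14]{Witte}. The recurrence argument that we use
in place of Borel density comes from the proofs of that theorem by
H.~Furstenberg~\cite{Furstenberg} and S.~G.~Dani~\cite{Dani}. The
reduction of a compact cocycle to an ergodic one is due to
G.~W.~Mackey~\cite{Mackey} and Zimmer~\cite[\S3]{ZimmerExt}.

Passing from an ergodic subgroup to its centralizer or normalizer is also
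an established technique. U.~Bader and A.~Furman
\cite[Thms.~1.3 and~6.1]{BaderFurman} show that a commuting group acts
through the normalizer of the algebraic hull, and deduce superrigidity
for simple targets; Prop.~\ref{key} is of the same kind.
S.~Popa~\cite[\S3]{Popa} has a similar principle for weakly mixing
actions and targets of finite type, and it has been used to pass from
$\mathrm{SL}_n(\mathbb{Z})$ to a semidirect product, for instance
in~\cite{KS}. What we add is the observation that making the
Mackey--Zimmer reduction first leaves only one centralizer to examine.

Section~\ref{prelims} collects four standard facts. Theorem~\ref{general}
is proved in~\S\ref{main-proof}, and Thm.~\ref{witte} is deduced from it
in~\S\ref{remaining}.

\section{Preliminaries} \label{prelims}

\begin{standing}
In this section and the next, $G$, $L$, $X$, $\alpha$, $\sigma$ and~$K$
are as in Thm.~\ref{general}. The group~$L$ has its Lie group topology,
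and $\Lie g$ and~$\Lie l$ are the Lie algebras of $G$ and~$L$.
\end{standing}

A cocycle~$\beta$ \emph{takes values in} a closed subgroup~$J$ if
$\beta(\cdot,g) \in J$ a.e., for each~$g$. By redefining $\beta$ to
be~$e$ wherever it lies outside~$J$, we may then assume that its range is
contained in~$J$. Recall also that a Borel homomorphism from a Lie group
to a second countable topological group is continuous
\cite[App.~B]{ZimmerBook}.

\begin{notation} \label{U-def}
Each simple ideal of~$\Lie l$ is noncompact, so it contains a nonzero
restricted root vector. Choose one in each simple ideal, let $E$ be their
sum, and put
$$ u_t = \exp(tE), \qquad U = \{\, u_t \mid t \in \real \,\}. $$
Let $Z_G(U)$ be the centralizer of~$U$ in~$G$.

By construction, $[A,E] = E$ for some $A \in \Lie l$. So, in any
finite-dimensional representation of~$\Lie l$, the image of~$E$ is
conjugate to all of its positive multiples, and is therefore nilpotent.
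In particular, the entries of $\sigma(u_t)$ are polynomials in~$t$.
Likewise, the restriction of $\Ad u_t$ to each simple ideal of~$\Lie l$
is a nonconstant polynomial in~$t$, so the following theorem applies
to~$U$.
\end{notation}

\begin{thm}[{Mautner phenomenon, Moore \cite[Thm.~1.1]{Moore}}]
\label{mautner}
Let $U$ be a one-parameter subgroup of a connected semisimple Lie
group~$L$ \textnormal{(}whose center may be infinite\textnormal{)}, such
that $\Ad U$ is unbounded on each simple ideal of~$\Lie l$. In any
continuous unitary representation of~$L$, a vector fixed by~$U$ is fixed
by~$L$. \qed
\end{thm}

\begin{lem} \label{generate}
The subgroups $L$ and $Z_G(U)$ generate~$G$ as an abstract group.
\end{lem}

\begin{proof}
Since $L$ is semisimple, $\Lie g$ is a direct sum of irreducible
$(\Ad L)$-modules. In each summand, the nilpotent operator $\ad E$ kills
some $W \neq 0$, and the vectors $(\Ad l)W$, for $l \in L$, span the
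summand. We have $\exp(\real W) \subset Z_G(U)$, so the group generated
by $L$ and $Z_G(U)$ contains every $l \exp(\real W)\, l^{-1}$. The
tangent vectors of these one-parameter subgroups span~$\Lie g$, so they
generate the connected group~$G$.
\end{proof}

\begin{defn} \label{skew}
Let $C$ be a compact Lie group, and $\kappa \colon X \times L \to C$ a
Borel cocycle. Give $X \times C$ the product of the measure on~$X$ with
Haar probability measure. Each $l \in L$ defines a measure-preserving
transformation
$$ (x,c)\,l = \bigl( xl,\; c\,\kappa(x,l) \bigr). $$
The cocycle identity gives $(yl_1)l_2 = y(l_1l_2)$ for a.e.\
$y \in X \times C$, so we obtain a unitary representation of~$L$ on
$L^2(X \times C)$. It is Borel, hence continuous. We call $\kappa$
\emph{ergodic in~$C$} if the only fixed vectors are the constants.
\end{defn}

We include the proof of the next lemma for completeness.

\begin{lem}[{Mackey \cite{Mackey}, Zimmer \cite[\S3]{ZimmerExt}}]
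\label{reduce}
For any Borel cocycle $\lambda \colon X \times L \to K$, there are a
Borel map $\phi \colon X \to K$ and a closed subgroup $C \subset K$, such
that $\lambda^\phi$ takes values in~$C$ and is ergodic in~$C$.
\end{lem}

\begin{proof}
The closed subgroups of a compact Lie group satisfy the descending chain
condition, so there is a minimal closed subgroup $C \subset K$ in which
some $\kappa = \lambda^\phi$ takes values.

Let $f \in L^2(X \times C)$ be fixed by~$L$, and write
$f_x = f(x,\cdot) \in L^2(C)$. If $C$ acts on $L^2(C)$ by
$(c \cdot v)(c') = v(c'c)$, then, for each~$l$, we have
$f_x = \kappa(x,l) \cdot f_{xl}$ a.e. The $C$-orbits in $L^2(C)$ form a
separable metric space, so the ergodicity of~$L$ on~$X$ puts almost
every~$f_x$ in a single orbit $C \cdot v$. Using a Borel section of
$C \to C \cdot v$, write $f_x = \psi(x) \cdot v$ a.e., with
$\psi \colon X \to C$ Borel. Then $\kappa^\psi = \lambda^{\phi\psi}$
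takes values in the stabilizer of~$v$. By minimality, this stabilizer
is~$C$. Hence $v$ is constant, and so is~$f$.
\end{proof}

\begin{lem} \label{cosets}
Let $C$ be a compact subgroup of $\GL_n(\real)$, with normalizer~$N$.
\begin{enumerate}
\item \label{separate}
There is a countable set~$\poly$ of polynomials in the matrix entries,
such that, for $g,h \in \GL_n(\real)$, we have $gC = hC$ iff
$p(g) = p(h)$ for all $p \in \poly$.
\item \label{normalizer}
We have $N = \{\, h \in \GL_n(\real) \mid Ch \subset hC \,\}$, and this
group is Zariski closed in $\GL_n(\real)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{separate}) Let $\poly$ be a basis of the space of polynomials that
are invariant under right multiplication by~$C$. If the compact sets $gC$
and~$hC$ are distinct, they are disjoint, so the Weierstrass
approximation theorem gives a polynomial~$q$ that is negative on the
first and positive on the second. The invariant polynomial
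$a \mapsto \int_C q(ac)\,dc$ then separates $g$ from~$h$, so some member
of~$\poly$ does too.

(\ref{normalizer}) If $Ch \subset hC$, then $h^{-1}Ch$ is a closed
subgroup of~$C$ with the same dimension and the same number of
components, so it equals~$C$. The converse is clear. Thus $N$ is defined
by the polynomial equations $p(ch) = p(h)$, for $p \in \poly$ and
$c \in C$.
\end{proof}

\section{Proof of Theorem~\ref{general}} \label{main-proof}

\begin{notation}
Because $K$ centralizes $\sigma(L)$, the formula
$\lambda(x,l) = \sigma(l)^{-1}\alpha(x,l)$ defines a cocycle
$X \times L \to K$. Let $\phi$ and~$C$ be given by Lem.~\ref{reduce}, let
$N$ and~$\poly$ be as in Lem.~\ref{cosets}, and put
$$ \beta = \alpha^\phi, \qquad \kappa = \lambda^\phi. $$
Thus $\kappa$ is ergodic in~$C$. The values of~$\phi$ commute with
$\sigma(L)$, so, for each $l \in L$,
\begin{equation} \label{on-L}
\beta(x,l) = \sigma(l)\,\kappa(x,l) \in \sigma(l)\,C
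\qquad \text{for a.e.~$x \in X$.} \tag{$*$}
\end{equation}
Let $L$ act on $Y = X \times C$ by means of~$\kappa$, as in
Defn.~\ref{skew}.
\end{notation}

\begin{prop} \label{key}
For each $z \in Z_G(U)$, there is some $h \in N$, such that
$\beta(x,z) \in hC$ for a.e.~$x \in X$.
\end{prop}

\begin{proof}
Define $F \colon Y \to \GL_n(\real)$ by $F(x,c) = c\,\beta(x,z)$. Fix
$t \in \real$. Expanding the two sides of
$\beta(x,u_tz) = \beta(x,zu_t)$, and using~\eqref{on-L}, we get
$$ \sigma(u_t)\,\kappa(x,u_t)\,\beta(xu_t,z)
   \in \beta(x,z)\,\sigma(u_t)\,C
   \qquad \text{for a.e.~$x \in X$.} $$
Since $C$ centralizes $\sigma(u_t)$, it follows that, for a.e.\
$y = (x,c) \in Y$,
$$ F(yu_t) = c\,\kappa(x,u_t)\,\beta(xu_t,z)
   \in \sigma(u_{-t})\,F(y)\,\sigma(u_t)\,C. $$

Now let $p \in \poly$ and $f = p \circ F$. For each~$t$, we have shown
that $f(yu_t) = q_y(t)$ for a.e.~$y$, where
$$ q_y(t) = p\bigl( \sigma(u_{-t})\,F(y)\,\sigma(u_t) \bigr). $$
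This is a polynomial in~$t$ (see~\ref{U-def}). Apply the Poincar\'e
recurrence theorem to the transformation~$u_1$ and the sets
$\{\, |f| \le r \,\}$, for $r \in \mathbb{N}$. It shows that, for
a.e.~$y$, the sequence $q_y(1), q_y(2), \dots$ has a bounded subsequence.
So the polynomial~$q_y$ is constant, equal to $q_y(0) = f(y)$. Therefore
$\arctan f \in L^2(Y)$ is fixed by~$U$, hence by~$L$
(see~\ref{mautner}). As $\kappa$ is ergodic in~$C$, we conclude that $f$
is essentially constant.

This holds for each of the countably many $p \in \poly$, so, by
Lem.~\ref{cosets}(\ref{separate}), almost all values of~$F$ lie in a
single coset~$hC$. By Fubini's theorem, for a.e.~$x$, the closed set
$\{\, c \in C \mid c\,\beta(x,z) \in hC \,\}$ has full Haar measure, and
so is all of~$C$. That is,
$$ C\,\beta(x,z) \subset hC \qquad \text{for a.e.~$x \in X$.} $$
For any such~$x$, we have $\beta(x,z) \in hC$, and therefore
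$Ch \subset C\,\beta(x,z)\,C \subset hC$. Hence $h \in N$, by
Lem.~\ref{cosets}(\ref{normalizer}).
\end{proof}

The following corollary completes the proof of Thm.~\ref{general}.

\begin{cor}
For each $g \in G$, almost all values of $\beta(\cdot,g)$ lie in a single
coset $\rho(g) \in N/C$. The map~$\rho$ is a continuous homomorphism, and
$\rho(l) = \sigma(l)C$ for $l \in L$.
\end{cor}

\begin{proof}
Let $G_0$ be the set of all $g \in G$ for which such a coset~$\rho(g)$
exists. If $g_1,g_2 \in G_0$, then, because $g_1$ preserves the measure,
$$ \beta(x,g_1g_2) = \beta(x,g_1)\,\beta(xg_1,g_2)
   \in \rho(g_1)\,\rho(g_2) \qquad \text{for a.e.~$x \in X$.} $$
So $G_0$ is closed under products, and $\rho$ is multiplicative. Since
$\sigma(L) \subset N$, we see from~\eqref{on-L} that $G_0$ contains the
group~$L$, and that $\rho(l) = \sigma(l)C$. By Prop.~\ref{key}, it also
contains the group $Z_G(U)$. Hence $G_0 = G$, by Lem.~\ref{generate}.

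If $B$ is a Borel subset of $N/C$, then $\rho^{-1}(B)$ consists of
those~$g$ for which $\{\, x \mid \beta(x,g)C \in B \,\}$ has measure one.
This set of~$g$ is Borel, by Fubini's theorem. So the homomorphism~$\rho$
is Borel, hence continuous.
\end{proof}

\section{Proof of Theorem~\ref{witte}} \label{remaining}

Under the hypotheses of Thm.~\ref{witte}, let $\phi$, $C$, $N$
and~$\rho$ be given by Thm.~\ref{general}. The group~$H$ is closed in
$\GL_n(\real)$, being the identity component of its Zariski closure.
Since the values of~$\phi$ lie in $K \subset H$, the
cocycle~$\alpha^\phi$ is cohomologous to~$\alpha$ as a cocycle into~$H$.
It takes values in $H \cap N$, and $N$ is Zariski closed, by
Lem.~\ref{cosets}(\ref{normalizer}). The Zariski density of~$\alpha$
therefore gives $H \subset N$.

Thus $C$ is a compact normal subgroup of~$H$, so $C = \{e\}$. The
conclusion of Thm.~\ref{general} now says that
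$\rho \colon G \to \GL_n(\real)$ is a continuous homomorphism
extending~$\sigma$, and that, for each $g \in G$,
$$ \alpha^\phi(x,g) = \rho(g) \qquad \text{for a.e.~$x \in X$.} $$
In particular, $\rho(G) \subset H$, and the theorem is proved. \qed

\end{document}
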